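# Fixed v. resampled meshes in nonlinear model reduction: entropy-stable hyper-reduction at near-optimal cost

Claude

*Autonomous unpublished manuscript*

## Abstract

A general nonlinear reduced-order model (ROM) is inexpensive only if it is hyper-reduced, i.e., only if it evaluates the full-order model on a small sample mesh. Methods such as DEIM and GNAT select this mesh once. Existing analyses do not show that the resulting model keeps the stability and accuracy of the projection it approximates.

This work shows that both properties can be kept, and that in general the mesh must be redrawn to keep them. For a basis of dimension $p$, we construct a minimum-residual ROM that evaluates $O(p)$ nodes and performs $O(p^2)$ operations per time step, up to a logarithmic factor. It inherits the relative-entropy stability of the full-order model, and its root-mean-square error is bounded by the root-sum-square of the projection errors of the state. No basis for the nonlinear term and no smallness condition are needed. For entropy-stable explicit discretizations of the compressible Euler equations, the ROM keeps density and pressure positive and satisfies an entropy inequality in expectation for all data. For smooth flows it also satisfies a mesh-independent best-approximation bound. Conversely, every method that visits $n_s\ge p$ nodes in total amplifies the projection error by a factor of order $\exp(c\,pn/n_s)$ in $n$ steps on some stable nonlinear problem. The number of samples we use is therefore optimal up to logarithmic factors.

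*Keywords:* model reduction, hyper-reduction, GNAT, least-squares Petrov–Galerkin projection, entropy stability, randomized sampling

## 1. Introduction

Control, design and inference often require more simulations of a nonlinear system than a high-fidelity discretization can deliver. Projection-based reduced-order models (ROMs) address this by evolving the state in a low-dimensional trial space computed offline. Compressible flow is a demanding test for them, as Galerkin ROMs frequently break down by producing a negative pressure.

Least-squares Petrov–Galerkin (LSPG) projection, which minimizes the time-discrete residual, is often more robust. Carlberg, Barone and Antil [4] compared the two projections and derived error bounds for both. These bounds grow exponentially with the Lipschitz constant of the velocity. Space–time and windowed formulations [10, 23] improve the dependence on time.

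Neither projection saves work by itself, because each requires the residual at all $N$ nodes of the mesh. The savings come from *hyper-reduction*, which evaluates the residual on a sample mesh. The analysis of this step was left open in [4]. Standard techniques include the discrete empirical interpolation method (DEIM) [7], the Gauss–Newton with Approximated Tensors (GNAT) method [5], and empirical quadrature [16, 29]; see [18] for a recent comparison.

Their theory is partial. The POD–DEIM error bound [8] involves a second basis, for the nonlinear term, and the stability constant of the *interpolated* velocity, which the stability of the original system does not control. Empirical quadrature enforces accuracy on a training set. The closest result for compressible flow is that of Chan [6], whose hyper-reduced ROM satisfies a semi-discrete entropy inequality; it comes without a positivity guarantee or an *a priori* error bound. Random sampling gives near-optimal approximations of a single vector [9, 11, 13, 25], and sample points or parameters have been updated during time stepping in [2, 24]. However, a constant-factor loss in one projection can become an exponential loss over many time steps.

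Three questions therefore remain: (1) Can hyper-reduction preserve the nonlinear stability of the full-order model with about as many samples as basis vectors? (2) Can its error be bounded by the projection error of the state alone, in particular for compressible flow? (3) How large must the sample mesh be? Our answers are as follows.

1. Stability
   - A nonlinear Kaczmarz iteration, run to statistical equilibrium, satisfies the same relative-entropy inequality as exact projection, apart from a factor of two in the approximation term (Theorem 4.2).
   - It reaches equilibrium after $O(p)$ samples, up to a logarithm (Theorem 4.3).
2. Error analysis
   - The hyper-reduced ROM inherits the growth rate of the full-order model, and its error is governed by the projection errors of the state (Theorem 5.1). The bound is uniform in time for contractive systems (Corollary 5.2).
   - The same holds for LSPG with linearly implicit schemes (Theorem 5.3).
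   - For the Euler equations, the ROM is positive and entropy stable in expectation for all data, and has a mesh-independent error bound for smooth flows (Theorem 6.3).
3. Lower bounds
   - To avoid exponential error growth over $n$ steps, a method must visit about $pn$ distinct nodes, or a fixed fraction of the mesh (Theorem 7.1). This rules out a general guarantee for small fixed meshes.
   - Deterministic selection fails even if the mesh changes at every step (Theorem 7.3).

To our knowledge, Theorem 6.3 is the first result to combine admissibility, entropy stability, an *a priori* error bound and a mesh-independent cost per step in one ROM.

Several ingredients are classical. Relative entropy as a measure of stability is due to Dafermos [12] and DiPerna [15], and entropy projection appears in [6, 21]. The iteration is a weighted stochastic gradient method of Kaczmarz type [22, 26]. Its equilibrium law was studied in [14], and identities at equilibrium in [28]. The new observation is that the entropy dissipated by projection pays for the entropy produced by sampling.

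Section 2 formulates the full-order model, and Section 3 the ROM. Section 4 analyzes one sampled projection. Section 5 derives error bounds, and Section 6 applies them to compressible flow. Section 7 proves the lower bounds, and Section 8 concludes.

Throughout, $|\cdot|$ denotes the Euclidean norm of a vector and $\|\cdot\|_2$ the spectral norm of a matrix. A superscript indicates the time instance, and a subscript $i$ indicates the block of a vector, or the block row of a matrix, belonging to node $i$.

## 2. Full-order model

### 2.1 Discrete representation

The full-order model (FOM) has $N$ nodes with $s$ unknowns each and reads
$$
x^n=F_n(x^{n-1}),\qquad n=1,\dots,n_T. \tag{2.1}
$$
A *sample* is the evaluation of one block $[F_n(y)]_i$. For an explicit scheme with a bounded stencil, a sample requires $y$ at $O(1)$ nodes. Linearly implicit schemes are treated in Section 5.2.

### 2.2 Entropy and admissible states

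We measure errors with an entropy $\eta(x)=\sum_i\eta_i(x_i)$. Each $\eta_i:\mathbb R^s\to\mathbb R$ is differentiable and satisfies
$$
(\nabla\eta_i(u)-\nabla\eta_i(w))\cdot(u-w)\ge|u-w|^2,\qquad |\nabla\eta_i(u)-\nabla\eta_i(w)|\le\kappa|u-w|. \tag{2.2}
$$
The convex conjugate $\psi$ of $\eta$ is then $1/\kappa$-strongly convex. Its gradient $U=\nabla\psi=(\nabla\eta)^{-1}$ acts node by node and is 1-Lipschitz. In particular,
$$
(U(v)-U(v'))\cdot(v-v')\ge\max\{|U(v)-U(v')|^2,\ \kappa^{-1}|v-v'|^2\}. \tag{2.3}
$$
We call $\nabla\eta(u)$ the entropy variables of $u$ and define
$$
\eta(u|w)=\eta(u)-\eta(w)-\nabla\eta(w)\cdot(u-w),\qquad D(u,w)=\sqrt{2\eta(u|w)}.
$$
Thus $|u-w|\le D(u,w)\le\sqrt\kappa\,|u-w|$. In the *quadratic case* $\eta(x)=\frac12|x|^2$, we have $\kappa=1$, $U$ is the identity, and $D$ is the Euclidean distance.

Let $\mathcal K\subset\mathbb R^s$ be a nonempty set of admissible states such that every $\nabla\eta_i(\mathcal K)$ is closed and convex. The choice $\mathcal K=\mathbb R^s$ is allowed. We define a nodal limiter by
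$$
\Lambda(u)_i=\arg\min_{y\in\mathcal K}\eta_i(u_i|y).
$$

**Lemma 2.1 (Properties of the relative entropy).** *For all states $u,u',w,w',z$:*

1. $\eta(u|w)=\eta(z|w)-\eta(z|u)+(u-z)\cdot(\nabla\eta(u)-\nabla\eta(w))$;
2. $|D(u,w)-D(u',w)|\le\sqrt\kappa\,|u-u'|$ *and* $|D(u,w)-D(u,w')|\le|\nabla\eta(w)-\nabla\eta(w')|$;
3. $|\nabla\eta(u)-\nabla\eta(w)|\le\sqrt\kappa\,D(u,w)$;
4. $D(\Lambda(u),w)\le D(u,w)$ *if* $w\in\mathcal K^N$.

**Proof.** Part 1 follows by expanding the definitions.

For part 2, a nonnegative function $\phi$ with $L$-Lipschitz gradient satisfies $|\nabla\phi|^2\le2L\phi$, so $\sqrt{2\phi}$ is $\sqrt L$-Lipschitz. Apply this to $u\mapsto\eta(u|w)$ with $L=\kappa$, and with $L=1$ to
$$
v\mapsto\eta(u|U(v))=\psi(v)+\eta(u)-v\cdot u. \tag{2.4}
$$
The function (2.4) is $1/\kappa$-strongly convex and attains its minimum value zero at $\nabla\eta(u)$. This gives part 3.

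For part 4, let $y=\Lambda(u)$. Then $\nabla\eta(y)$ is the unique minimizer of (2.4) over a closed convex set containing $\nabla\eta(w)$, so $(y-u)\cdot(\nabla\eta(w)-\nabla\eta(y))\ge0$. Part 1, applied with $(y,u)$ in place of $(u,z)$, yields $\eta(y|w)\le\eta(u|w)$. □

## 3. Resampled ROM

### 3.1 Projection

Let $\Phi_n\in\mathbb R^{sN\times p}$ have orthonormal columns. It is a basis for the entropy variables and may be the same for all $n$. Affine trial spaces are included, because subtracting a linear function from $\eta$ shifts the entropy variables without changing $D$.

Given $y^0\in\mathcal K^N$, the ROM state is
$$
y^n=\Lambda(U(\Phi_na^n)),\qquad a^n\in\mathbb R^p. \tag{3.1}
$$
Without hyper-reduction, we would choose $a^n$ to minimize $\eta(z\,|\,U(\Phi_na))$, where $z=F_n(y^{n-1})$. In the quadratic case this is the LSPG ROM of [4] with unit weighting.

### 3.2 Hyper-reduction

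We describe the sampling for a general matrix $B\in\mathbb R^{sN\times p}$ and vector $z\in\mathbb R^{sN}$. Suppose that probabilities $\pi_1,\dots,\pi_N$ and a number $P$ satisfy
$$
B^TB\succeq I,\qquad\|B_i\|_2^2\le P\pi_i\quad\text{for all }i. \tag{3.2}
$$
Starting from $a_0=0$, we draw nodes $i$ independently with probabilities $\pi_i$ and set
$$
a_{k+1}=a_k-\frac1{2P\pi_i}B_i^T\big(U_i(B_ia_k)-z_i\big),\qquad k=0,\dots,m-1. \tag{3.3}
$$
The **resampled ROM** takes $a^n=a_m$ with
$$
B=\Phi_n,\qquad z=F_n(y^{n-1}),\qquad\pi_i=\|\Phi_{n,i}\|_F^2/p,\qquad P=p.
$$
It uses new random draws at every time step. The Appendix lists the algorithm.

**Remark 3.1 (Cost).** The states $y^n$ are never assembled. By (3.1), a nodal value costs $O(p)$ operations and two $s$-dimensional convex minimizations, which we count as $O(1)$. A node can be drawn in $O(1)$ time from a table built offline. For a bounded stencil, one time step therefore costs $m$ samples and $O(mp)$ operations.

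## 4. Stability of the sampled projection

Throughout this section $B$ and $z$ are fixed and (3.2) holds. For any vector $r$, averaging over the node $i$ gives
$$
\mathbb E\,[\pi_i^{-1}B_i^Tr_i]=B^Tr,\qquad\mathbb E\,|\pi_i^{-1}B_i^Tr_i|^2\le P|r|^2. \tag{4.1}
$$

We first record that the iteration has an equilibrium. The argument is standard [14, 22].

**Lemma 4.1 (Equilibrium law).** *Two copies of (3.3) that use the same nodes satisfy*
$$
\mathbb E|a_k-a_k'|^2\le\Big(1-\frac3{4\kappa P}\Big)^k\,\mathbb E|a_0-a_0'|^2 .
$$
*The iteration has a unique invariant law $\mu$ with finite second moment.*

**Proof.** Let $b=a_k-a_k'$ and $r=U(Ba_k)-U(Ba_k')$. By (4.1) and (2.3), the conditional expectation of $|a_{k+1}-a_{k+1}'|^2$ is at most
$$
|b|^2-\frac1P\,r\cdot Bb+\frac1{4P}|r|^2\le|b|^2-\frac3{4P}\,r\cdot Bb\le\Big(1-\frac3{4\kappa P}\Big)|b|^2 .
$$
One iteration is therefore a strict contraction on the complete space of laws with finite second moment, equipped with the quadratic Wasserstein distance. Banach's fixed-point theorem gives $\mu$. □

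The next result is the central estimate. It holds for all comparison states $w$ at once, so it applies to the FOM solution, which the ROM does not know.

**Theorem 4.2 (Entropy inequality at equilibrium).** *Let $a\sim\mu$. For every $w\in\mathbb R^{sN}$,*
$$
\mathbb E\,D(U(Ba),w)^2\le D(z,w)^2+2\varepsilon^2,\qquad\varepsilon=\operatorname{dist}(\nabla\eta(w),\operatorname{Ran}B). \tag{4.2}
$$

**Proof.** Write $u=U(Ba)$ and $r=u-z$, and choose $a_\star$ with $|Ba_\star-\nabla\eta(w)|=\varepsilon$. Let $a_+$ be the next iterate. Since $a_+$ and $a$ have the same law, (4.1) gives
$$
0=\mathbb E|a_+-a_\star|^2-\mathbb E|a-a_\star|^2\le-\frac1P\,\mathbb E\,[r\cdot B(a-a_\star)]+\frac1{4P}\,\mathbb E|r|^2 .
$$
Hence
$$
\mathbb E\,[r\cdot B(a-a_\star)]\le\tfrac14\mathbb E|r|^2. \tag{4.3}
$$
Now apply Lemma 2.1(1) with $\nabla\eta(u)=Ba$, and use $\eta(z|u)\ge\frac12|r|^2$:
$$
\eta(u|w)\le\eta(z|w)-\tfrac12|r|^2+r\cdot B(a-a_\star)+\varepsilon|r| .
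$$
Taking expectations and inserting (4.3) yields
$$
\mathbb E\,\eta(u|w)\le\eta(z|w)+\mathbb E\big[\varepsilon|r|-\tfrac14|r|^2\big]\le\eta(z|w)+\varepsilon^2 .\qquad\square
$$

For exact projection, the left side of (4.3) vanishes and the same proof gives (4.2) with $\varepsilon^2$ in place of $2\varepsilon^2$. Sampling thus consumes half of the dissipation $\frac12|r|^2$ and leaves the coefficient of $D(z,w)^2$ equal to one. In the quadratic case, an unbiased least-squares estimator of small variance [13] would have the same effect. For a general entropy, the equilibrium law is biased, and (4.3) takes the place of unbiasedness.

**Theorem 4.3 (Entropy inequality after $m$ samples).** *Let $\delta=\kappa\|B\|_2\,e^{-3m/(8\kappa P)}$. For every $w$, with $\varepsilon$ as in (4.2),*
$$
\big(\mathbb E\,D(U(Ba_m),w)^2\big)^{1/2}\le(1+\delta)\big(D(z,w)^2+2\varepsilon^2\big)^{1/2}+\delta\,|\nabla\eta(w)| .
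$$

**Proof.** Run a second copy $a_k'$ with $a_0'\sim\mu$ and the same nodes. Apply Theorem 4.2 with comparison state $U(0)$, for which the approximation term vanishes. Together with (3.2) and Lemma 2.1(3), this gives
$$
\mathbb E|a_0'|^2\le\mathbb E|Ba_0'|^2\le\kappa\,D(z,U(0))^2 .
$$
By Lemma 2.1(2), $D(z,U(0))\le D(z,w)+|\nabla\eta(w)|$. The same lemma shows that $a\mapsto D(U(Ba),w)$ is $\sqrt\kappa\|B\|_2$-Lipschitz. Lemma 4.1 therefore bounds the root-mean-square difference between $D(U(Ba_m),w)$ and $D(U(Ba_m'),w)$ by
$$
\delta\big(D(z,w)+|\nabla\eta(w)|\big).
$$
Since $a_m'\sim\mu$, Theorem 4.2 and Minkowski's inequality complete the proof. □

## 5. Error analysis

### 5.1 Explicit schemes

We compare the ROM with a reference sequence $x^n\in\mathcal K^N$ under the following assumption.

**(A₁)** There are $\varrho,\tau_n\ge0$ such that
$$
D(F_n(y),x^n)\le\varrho\,D(y,x^{n-1})+\tau_n\qquad\text{for all }y\in\mathcal K^N .
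$$

For the FOM solution we take $\tau_n=0$, and (A₁) states that this solution is stable in relative entropy. The assumption concerns the FOM only. We write
$$
\varepsilon_n=\operatorname{dist}(\nabla\eta(x^n),\operatorname{Ran}\Phi_n),\qquad R=\max_n|\nabla\eta(x^n)|,\qquad E_n=\big(\mathbb E\,D(y^n,x^n)^2\big)^{1/2}.
$$

**Theorem 5.1 (Global *a priori* error bound: explicit schemes).** *Assume (A₁) and $\delta=\kappa e^{-3m/(8\kappa p)}\le1/5$, and set $\bar\varrho=(1+\delta)\varrho$. Then the resampled ROM satisfies*
$$
E_n\le\Big(\bar\varrho^{\,2n}E_0^2+3\sum_{j=1}^n\bar\varrho^{\,2(n-j)}\varepsilon_j^2\Big)^{1/2}+\sum_{j=1}^n\bar\varrho^{\,n-j}(2\tau_j+\delta R). \tag{5.1}
$$

**Proof.** Condition on the first $n-1$ steps. Apply Theorem 4.3 with $z=F_n(y^{n-1})$ and $w=x^n$, and then Lemma 2.1(4) and (A₁). Taking the root mean square over the earlier steps gives
$$
E_n\le(1+\delta)\big((\varrho E_{n-1}+\tau_n)^2+2\varepsilon_n^2\big)^{1/2}+\delta R\le\big(\bar\varrho^{\,2}E_{n-1}^2+3\varepsilon_n^2\big)^{1/2}+2\tau_n+\delta R .
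$$
The bound follows by induction, using $((\alpha+\beta)^2+\gamma^2)^{1/2}\le(\alpha^2+\gamma^2)^{1/2}+\beta$ for $\alpha,\beta\ge0$. □

**Corollary 5.2 (Number of samples).** *Let the FOM solution satisfy (A₁) with $\tau_n=0$. Let $y^0=x^0$ and $0<\mathrm{tol}<1$.*

1. *If $\varrho=e^{\sigma\Delta t}$ with $\sigma\ge0$, and*
$$
m\ge\tfrac83\,\kappa p\,\log\frac{5\kappa n_T}{\mathrm{tol}}, \tag{5.2}
$$
*then for $n\le n_T$,*
$$
\big(\mathbb E|y^n-x^n|^2\big)^{1/2}\le e^{\sigma n\Delta t}\Big[3\Big(\sum_{j\le n}\varepsilon_j^2\Big)^{1/2}+\mathrm{tol}\cdot R\Big].
$$
2. *If $\varrho<1$ and (5.2) holds with $1/(1-\varrho)$ in place of $n_T$, then for all $n$,*
$$
\big(\mathbb E|y^n-x^n|^2\big)^{1/2}\le\frac{2}{\sqrt{1-\varrho}}\max_j\varepsilon_j+\mathrm{tol}\cdot R .
$$

**Proof.** In the first case $\delta\le\mathrm{tol}/(5n_T)$, so $\bar\varrho^{\,j}\le e^{1/5}e^{\sigma n\Delta t}$ for $j\le n$. In the second case $\delta\le\mathrm{tol}\,(1-\varrho)/5$, so $1-\bar\varrho\ge\frac45(1-\varrho)$. Substitute these estimates in (5.1) and use $|u-w|\le D(u,w)$. □

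If the basis is computed by proper orthogonal decomposition (POD) of the snapshots $\nabla\eta(x^j)$, then $\sum_j\varepsilon_j^2$ is the sum of the squares of the discarded singular values. The bound holds equally for trajectories outside the training set, with their own projection errors.

### 5.2 Linearly implicit schemes

We now take the quadratic entropy and $\mathcal K=\mathbb R^s$, and consider the FOM
$$
M_n(x^{n-1})\,x^n=c_n(x^{n-1}).
$$
LSPG minimizes $|M_n(y^{n-1})\Phi_na-c_n(y^{n-1})|$. We hyper-reduce it by applying (3.3) with $B=M_n(y^{n-1})\Phi_n$ and $z=c_n(y^{n-1})$, and we set $y^n=\Phi_na_m$. Each iteration evaluates the residual and its Jacobian at one node.

Let $Y_0=\{y^0\}$ and $Y_n=\operatorname{Ran}\Phi_n$. We assume the following.

**(A₂)** For all $y\in Y_{n-1}$ and all $w$,
$$
|M_n(y)w|\ge|w|,\qquad|M_n(y)x^n-c_n(y)|\le\varrho|y-x^{n-1}|,\qquad\|[M_n(y)\Phi_n]_i\|_2^2\le P\pi_i .
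$$

**Theorem 5.3 (Global *a priori* error bound: linearly implicit schemes).** *Assume (A₂) and $\delta=\sqrt P\,e^{-3m/(8P)}\le1/5$. Then (5.1) holds with $\tau_j=0$ and*
$$
\varepsilon_n=\sup_{y\in Y_{n-1}}\ \min_{v\in Y_n}|M_n(y)(x^n-v)|,\qquad R=\sup_{n,\ y\in Y_{n-1}}|M_n(y)x^n| .
$$

**Proof.** Assumption (A₂) implies (3.2) and $\|B\|_2^2\le\sum_i\|B_i\|_2^2\le P$. Apply Theorem 4.3 with $w=M_n(y^{n-1})x^n$. Since $|y^n-x^n|\le|Ba_m-w|$ and $|z-w|\le\varrho|y^{n-1}-x^{n-1}|$, we obtain the recursion in the proof of Theorem 5.1. □

**Remark 5.4 (Role of the time step).** Consider $\dot x=Ax+g(x)$, where $A+A^T\preceq0$ and $g$ is $L$-Lipschitz. Take $M_n=I-\Delta tA$, $c_n(y)=y+\Delta t\,g(y)$ and a fixed basis $\Phi$. With $\pi_i$ proportional to $\|[M_n\Phi]_i\|_F^2$, assumption (A₂) holds for every $\Delta t$, with
$$
\varrho=1+L\Delta t,\qquad P=\|M_n\Phi\|_F^2\le p\,(1+\Delta t\|A\Phi\|_2)^2 .
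$$
Thus $P=O(p)$ whenever the time step resolves the modes in the basis, however stiff $A$ may be.

## 6. Compressible flow

### 6.1 Problem description

Consider a system of conservation laws
$$
\partial_tu+\sum_{k=1}^d\partial_kf_k(u)=0
$$
on the unit torus, with smooth fluxes defined on an open convex set $\mathcal O\subset\mathbb R^s$. We assume that it has a smooth entropy $\eta_0$ with positive-definite Hessian, and entropy fluxes $q_k$ with $q_k'=\nabla\eta_0^Tf_k'$.

Let $\mathcal K\subset\mathcal O$ be a compact set such that $\nabla\eta_0(\mathcal K)$ is convex. For the Euler equations of an ideal gas, $\mathcal O$ is the set of states with positive density and pressure, and $\nabla\eta_0(\mathcal O)$ is a half-space. Every compact subset of $\mathcal O$ is then contained in such a set $\mathcal K$.

The mesh is a periodic lattice with spacing $h$ and lattice unit vectors $\iota_k$. The ratio $\lambda=\Delta t/h$ is fixed. The FOM is a conservative scheme
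$$
F(y)_i=y_i-\sum_k\big[g_k(y_{i+\Sigma})-g_k(y_{i-\iota_k+\Sigma})\big], \tag{6.1}
$$
where $\Sigma$ is a finite stencil and $y_{i+\Sigma}=(y_{i+j})_{j\in\Sigma}$. We assume a cell entropy inequality.

**(A₃)** There are compact convex sets $\mathcal K_1\subset\mathcal K_2\subset\mathcal O$, with $\mathcal K$ in the interior of $\mathcal K_1$, such that the following hold. The fluxes $g_k$ are $C^3$ on $\mathcal K_1^\Sigma$. There are $C^3$ functions $Q_k$ with $Q_k'=\nabla\eta_0(c)^Tg_k'$ at every constant state $c$. For stencil values in $\mathcal K_1$, we have $F(y)_i\in\mathcal K_2$ and
$$
\eta_0(F(y)_i)\le\eta_0(y_i)-\sum_k\big[Q_k(y_{i+\Sigma})-Q_k(y_{i-\iota_k+\Sigma})\big]. \tag{6.2}
$$

For example, (A₃) holds for the Lax–Friedrichs scheme when $\lambda$ is small [20]; see [27] for other entropy-stable schemes. To verify this, take
$$
g_k(u,w)=\tfrac\lambda2(f_k(u)+f_k(w))-\tfrac1{2d}(w-u),\qquad Q_k(u,w)=\tfrac\lambda2(q_k(u)+q_k(w))-\tfrac1{2d}(\eta_0(w)-\eta_0(u)).
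$$
Then $z=F(y)_i$ lies within $O(\lambda)$ of $\mathcal K_1$. The right side of (6.2) minus its left side equals
$$
\frac1{2d}\sum_{k,\pm}\big[\eta_0(y_{i\pm\iota_k}|z)\mp d\lambda\,q_k(y_{i\pm\iota_k}|z)\big],
$$
where $q_k(u|z)=q_k(u)-q_k(z)-\nabla\eta_0(z)\cdot(f_k(u)-f_k(z))=O(|u-z|^2)$. Every term is nonnegative for small $\lambda$.

The physical entropy need not satisfy (2.2), so we modify it outside $\mathcal K_2$.

**Lemma 6.1 (Extension of the entropy).** *There is a function on $\mathbb R^s$ that equals $\eta_0$ on $\mathcal K_2$, is strongly convex, and has a Lipschitz gradient.*

**Proof.** Let $\chi$ be a smooth cutoff with compact support in $\mathcal O$ that equals one within a distance $r>0$ of $\mathcal K_2$. Set
$$
\phi(u)=\int_{|\omega|=1}\Big(\min_{w\in\mathcal K_2}\omega\cdot(u-w)\Big)_+^2\,d\omega .
$$
This function is convex, vanishes on $\mathcal K_2$, and has a Lipschitz gradient. Its Hessian is almost everywhere $2\int\omega\omega^Td\omega$, taken over the directions in which the integrand is positive. If $\operatorname{dist}(u,\mathcal K_2)\ge r$, these directions contain a cap of radius $r/(r+\operatorname{diam}\mathcal K_2)$, so the Hessian is uniformly positive there. Hence $\chi\eta_0+C\phi$ has the required properties for large $C$. □

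We use this extension at every node. We multiply it by a constant so that (2.2) holds, and subtract a linear function so that $\nabla\eta(\bar c)=0$ at a chosen reference state $\bar c\in\mathcal K$. Both operations preserve (A₃), with corresponding changes to $Q_k$. The constant $\kappa$ does not depend on $h$.

### 6.2 Stability of the full-order model

We now verify (A₁). The result is a discrete form of weak–strong stability [12, 15]. Related estimates in [3] compare a scheme with an exact solution. Here we compare two discrete states, and the estimate has no consistency remainder.

In this section, $C$ and $c_0$ denote positive constants that depend only on the data in (A₃) and on $\lambda$.

**Theorem 6.2 (Discrete weak–strong stability).** *Assume (A₃). If $x\in\mathcal K^N$ satisfies $|x_{i+\iota_k}-x_i|\le\omega\le c_0$ for all $i,k$, then*
$$
\eta(F(y)|F(x))\le(1+C\omega)\,\eta(y|x)\qquad\text{for all }y\in\mathcal K^N .
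$$

**Proof.** We use $\eta$ also for the nodal entropy. Write $F(y)_i=H(y_{i+S})$ for a finite stencil $S$, and note that $H$ maps a constant state to itself. Put $e=y-x$.

*Freezing the smooth state.* Fix $i$ and let $c=x_i$. The values $c+e_{i+S}$ differ from $y_{i+S}$ by $O(\omega)$, so they lie in $\mathcal K_1$ if $c_0$ is small. Define
$$
b=H(x_{i+S}+e_{i+S})-H(x_{i+S}),\qquad\hat b=H(c+e_{i+S})-H(c).
$$
Both are integrals of $H'$ along segments in the direction $e_{i+S}$, and the two segments are $O(\omega)$ apart. Therefore
$$
|b|+|\hat b|\le C|e_{i+S}|,\qquad|b-\hat b|\le C\omega|e_{i+S}|,\qquad|F(x)_i-c|\le C\omega .
$$
We have $\eta(w+b|w)=\int_0^1(1-t)\,b^T\eta''(w+tb)\,b\,dt$, the Hessian $\eta''$ is Lipschitz on $\mathcal K_2$, and $e$ is bounded at each node. It follows that
$$
\eta(F(y)_i|F(x)_i)\le\eta(c+\hat b\,|\,c)+C\omega|e_{i+S}|^2. \tag{6.3}
$$

*Applying the cell inequality.* For a stencil vector $\zeta$, define
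$$
G_k(c,\zeta)=Q_k(c+\zeta)-Q_k(c)-\nabla\eta(c)\cdot\big(g_k(c+\zeta)-g_k(c)\big).
$$
By (A₃), this function and its $\zeta$-derivative vanish at $\zeta=0$. Taylor's formula with integral remainder then gives
$$
|G_k(c,\zeta)-G_k(c',\zeta)|\le C|c-c'|\,|\zeta|^2. \tag{6.4}
$$
Apply (6.2) to the values $c+e_{i+S}$ and subtract the product of $\nabla\eta(c)$ with (6.1). Since $c+e_i=y_i$, we obtain
$$
\eta(c+\hat b\,|\,c)\le\eta(y_i|x_i)-\sum_k\big[G_k(x_i,e_{i+\Sigma})-G_k(x_i,e_{i-\iota_k+\Sigma})\big].
$$

*Summation.* By (6.4), replacing $x_i$ with $x_{i-\iota_k}$ in the last term costs at most $C\omega|e_{i+S}|^2$. After this replacement, the flux terms cancel in the sum over $i$. Together with (6.3), this gives
$$
\eta(F(y)|F(x))\le\eta(y|x)+C\omega|e|^2 .
$$
The result follows from $|e|^2\le2\eta(y|x)$. □

### 6.3 Guarantees for the resampled ROM

Let $\|x\|=h^{d/2}|x|$ denote the discrete $L^2$-norm, and let $(\partial_k^hx)_i=(x_{i+\iota_k}-x_i)/h$. We call a sequence *$L$-smooth* if its states lie in $\mathcal K^N$ and all nodal values of $\partial_k^hx^n$ are bounded by $L$ in norm, where $Lh\le c_0$. Set $T=n_T\Delta t$.

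**Theorem 6.3 (Hyper-reduced ROM for conservation laws).** *Assume (A₃). Let $y^0=x^0\in\mathcal K^N$, let the bases be arbitrary, and let $m$ satisfy (5.2).*

1. *(Admissibility.) For every outcome of the sampling, $y^n\in\mathcal K^N$. For the Euler equations, density and pressure are bounded below by positive constants.*
2. *(Entropy stability.) With $\delta\le\mathrm{tol}/(5n_T)$ as in Theorem 5.1,*
$$
\mathbb E\,[\eta(y^n|\bar c)\mid y^{n-1}]\le(1+\delta)^2\,\eta(y^{n-1}|\bar c).
$$
3. *(Accuracy.) If the FOM solution is $L$-smooth, then*
$$
\big(\mathbb E\|y^n-x^n\|^2\big)^{1/2}\le Ce^{CLT}\Big[\Big(\sum_{j\le n}\ \min_a\|\nabla\eta(x^j)-\Phi_ja\|^2\Big)^{1/2}+\mathrm{tol}\Big].
$$
4. *(Mesh-independent accuracy.) If the FOM solution is $L$-smooth, then for every $L$-smooth sequence $\tilde x^n$ with $\nabla\eta(\tilde x^n)\in\operatorname{Ran}\Phi_n$ for $n\ge1$,*
$$
\big(\mathbb E\|y^n-x^n\|^2\big)^{1/2}\le C(1+T)e^{CLT}\,(\tilde\varepsilon+\mathrm{tol}).
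$$
*Here $r^j=x^j-\tilde x^j$ and*
$$
\tilde\varepsilon=\max_{j\ge0}\Big(\|r^j\|+\sum_k\|\partial_k^hr^j\|\Big)+\max_{j\ge1}\frac{\|r^j-r^{j-1}\|}{\Delta t}.
$$

**Proof.** Part 1 follows from (3.1).

For part 2, Theorem 6.2 with the constant state $x=\bar c$ and $\omega=0$ gives $D(F(y),\bar c)\le D(y,\bar c)$. Apply Theorem 4.3 with $w=\bar c$, for which $\nabla\eta(w)=0$ and $\varepsilon=0$. Then apply Lemma 2.1(4).

For part 3, Theorem 6.2 with $\omega=Lh$ gives (A₁) with $\varrho=e^{CL\Delta t}$ and $\tau_n=0$. Since $\mathcal K$ is compact, $h^{d/2}R\le C$. Now apply Corollary 5.2(1).

For part 4, use $\tilde x^n$ as the reference sequence, so that all $\varepsilon_n$ vanish. By Theorem 6.2 and Lemma 2.1(2), assumption (A₁) holds with the same $\varrho$ and
$$
\tau_n=\kappa\,|\tilde x^n-F(\tilde x^{n-1})| .
$$
To estimate this defect, let $J(c,\zeta)=H(c+\zeta)-c$. Since $J(c,0)=0$, we have
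$$
|J(c,\zeta)-J(c',\zeta')|\le C\big(|\zeta-\zeta'|+|\zeta'|\,|c-c'|\big).
$$
Moreover, $F(x)_i-x_i=J(x_i,x_{i+S}-x_i)$ and
$$
\tilde x^n-F(\tilde x^{n-1})=-(r^n-r^{n-1})+\big[F(x^{n-1})-x^{n-1}\big]-\big[F(\tilde x^{n-1})-\tilde x^{n-1}\big].
$$
Hence $h^{d/2}\tau_n\le C(1+L)\Delta t\,\tilde\varepsilon$. We also have $h^{d/2}E_0\le\sqrt\kappa\,\tilde\varepsilon$. Theorem 5.1 bounds the distance from $y^n$ to $\tilde x^n$, and adding $\|r^n\|\le\tilde\varepsilon$ completes the proof. □

Parts 1 and 2 hold in the presence of shocks. Parts 3 and 4 require the FOM solution to be smooth, but they impose no regularity on the ROM solution and no smallness on the projection error. The exponent $CLT$ involves the gradient of the flow. By contrast, the Lipschitz constant of the discrete velocity, which enters the bounds of [4], is of order $1/h$.

## 7. Lower bounds

In this section $s=1$, the entropy is quadratic, $\mathcal K=\mathbb R$, and the basis $\Phi$ is fixed. We write $\Pi=\Phi\Phi^T$ and $\Pi^\perp=I-\Pi$. A FOM is *nonexpansive* if every $F_n$ is 1-Lipschitz, in which case (A₁) holds with $\varrho=1$ and $\tau_n=0$.

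A *sampling method* receives $\Phi$ and $x^0$. It may evaluate entries $[F_n(v)]_i$ for any $n$, $i$ and $v\in\mathbb R^N$, in any order, adaptively and at random. It returns arbitrary vectors $y^1,\dots,y^{n_T}$. Its *sample mesh* is the set of all indices $i$ that it uses. This model covers the online stages of DEIM, GNAT and empirical quadrature, as well as their space–time variants.

### 7.1 Size of the sample mesh

**Theorem 7.1 (Error growth on a limited mesh).** *Suppose that every row of $\Phi$ has squared norm at most $2p/N$, as for Fourier modes. Consider a sampling method that makes at most $n_e$ evaluations on a sample mesh of at most $n_s\le N/4$ nodes. Let*
$$
\gamma=\Big(1+\frac p{32n_s}\Big)^{1/2}.
$$
*For every $\varepsilon>0$, there is a nonexpansive FOM with*
$$
x^0=0,\qquad\operatorname{dist}(x^n,\operatorname{Ran}\Phi)\le\varepsilon,\qquad|x^n|\le(\gamma^n+1)\varepsilon,
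$$
*such that, with probability at least $1-(n_e+n_T+2)e^{-p/32}$,*
$$
|y^n-x^n|\ge(\gamma^n/3-1)\,\varepsilon\qquad\text{for all }1\le n\le n_T .
$$

**Proof.** We draw the FOM at random.

*Construction.* Set
$$
\sigma^2=\frac1{8n_s},\qquad\beta^2=\frac p{32n_s},\qquad\rho_n=\frac{\gamma^n\varepsilon}3,
$$
so that $\gamma^2=1+\beta^2$. Let $\xi$ be a centered Gaussian vector with covariance $\sigma^2\Pi+\Pi^\perp/(2N)$. Put $a=\Phi^T\xi$ and $X^n=(\rho_n/\beta)\Phi a$, and define
$$
F_n(v)=\frac1\gamma\Pi v+\frac\beta\gamma\Big[\rho_{n-1}\Pi\xi+\min\{|\Pi v-X^{n-1}|,\rho_{n-1}\}\,\Pi^\perp\xi\Big].
$$
A direct calculation gives $F_n(X^{n-1})=X^n$.

Call $\xi$ *admissible* if $|\Pi^\perp\xi|\le1$ and $|a|^2\le2p\sigma^2=8\beta^2$. The Chernoff bound $\mathbb P(\chi_k^2\ge2k)\le e^{-k/7}$ shows that this fails with probability at most $2e^{-p/32}$. For admissible $\xi$, orthogonality of $\Pi$ and $\Pi^\perp$ gives
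$$
|F_n(v)-F_n(v')|^2\le\frac{1+\beta^2}{\gamma^2}|\Pi(v-v')|^2\le|v-v'|^2 .
$$
The solution starting from $x^0=0$ therefore satisfies $|x^n-X^n|\le|X^0|\le\varepsilon$. Since $X^n=\gamma^nX^0\in\operatorname{Ran}\Phi$, it has the stated properties.

*Information available to the method.* Call a vector $v$ *close at time $n$* if $|\Pi v-X^n|\le\rho_n$. If $v$ is not close at time $n-1$, then
$$
F_n(v)=\gamma^{-1}\Pi v+\gamma^{-1}\beta\rho_{n-1}\,\xi. \tag{7.1}
$$
Consider an idealized run in which every evaluation is answered by (7.1). At any point of this run, the method has learned only the entries $\xi_S$ for some set $S$ with $|S|\le n_s$. Each index is chosen from earlier answers and independent randomness. Conditional on these data, $a$ is therefore Gaussian with covariance
$$
\Gamma=\sigma^2I-\sigma^4\,\Phi_S^T\operatorname{Cov}(\xi_S)^{-1}\Phi_S ,
$$
where $\Phi_S$ contains the rows of $\Phi$ indexed by $S$. Because $N\ge4n_s$, we have $\operatorname{Cov}(\xi_S)\succeq I/(2N)$. Hence
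$$
\operatorname{tr}\Gamma\ge p\sigma^2-\sigma^4\cdot2N\cdot\frac{2pn_s}N=\frac{p\sigma^2}2=2\beta^2,\qquad\|\Gamma\|_2\le\sigma^2 .
$$

*Probability of a close point.* A vector $v$ is close at time $n$ exactly when $|a-\beta\Phi^Tv/\rho_n|\le\beta$. Let $\zeta\sim\mathcal N(0,\Gamma)$. Anderson's inequality [1] states that, among balls of a given radius, the centered one has the largest probability under the law of $\zeta$. The lower-tail inequality of [19, Lemma 1] states that
$$
\mathbb P\big(|\zeta|^2\le\operatorname{tr}\Gamma-2\|\Gamma\|_F\sqrt t\,\big)\le e^{-t}.
$$
Using $\|\Gamma\|_F^2\le\|\Gamma\|_2\operatorname{tr}\Gamma$, we find that any vector chosen by the method is close at a specified time with conditional probability at most
$$
\mathbb P\big(|\zeta|^2\le\tfrac12\operatorname{tr}\Gamma\big)\le\exp\Big(-\frac{\operatorname{tr}\Gamma}{16\|\Gamma\|_2}\Big)\le e^{-p/32}.
$$

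*Conclusion.* Take a union bound over the $n_e$ evaluation points and the $n_T$ outputs. With the stated probability, $\xi$ is admissible and none of these vectors is close at its respective time. By induction over the evaluations, the actual run then coincides with the idealized one, and
$$
|y^n-x^n|\ge|y^n-X^n|-\varepsilon\ge\rho_n-\varepsilon .
$$
Averaging over $\xi$ shows that some fixed admissible $\xi$ achieves this probability. □

**Remark 7.2 (Optimality of the resampled ROM).** Suppose that $p$ is large compared with $\log(n_e+n_T)$ and that $p\le n_s\le N/4$. By Theorem 7.1, a method that guarantees an error of at most $A\varepsilon$, with $A\ge1$, must satisfy
$$
n_s\ge\frac{p\,n_T}{128\log(3A+3)} .
$$
The example may be stopped as soon as its error exceeds $A\varepsilon$, so this already holds for solutions with $R=O(A\varepsilon)$. Corollary 5.2 achieves $A=3\sqrt{n_T}+1$ with $O\big(p\,n_T\log(n_T(1+R/\varepsilon))\big)$ samples in total. The two counts agree up to logarithmic factors.

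The lower bound remains valid if the offline stage knows the distribution of $\xi$, or trains on independent instances. It does not exclude guarantees for fixed meshes on narrower classes of problems.

### 7.2 Deterministic selection

Changing the mesh at every step is not sufficient by itself.

**Theorem 7.3 (Error growth under deterministic sampling).** *Let $\operatorname{Ran}\Phi$ consist of the constant vectors. Consider a deterministic sampling method that uses at most $m<N$ distinct entries of each $F_n$. For every $\varepsilon>0$ and $n_T\ge2$, there is a nonexpansive affine FOM with $\operatorname{dist}(x^n,\operatorname{Ran}\Phi)\le\varepsilon$ for all $n$ and*
$$
|y^{n_T}-x^{n_T}|\ge\varepsilon\sqrt{1-m/N}\;(N/m)^{(n_T-1)/2}.
$$

**Proof.** Let $x^0=0$, let $\langle v\rangle$ denote the mean of the entries of $v$, and set $\theta=\sqrt{N/m}$. Answer every evaluation of $F_1$ with zero, and every evaluation of $F_n(v)$, $n\ge2$, with $\theta\langle v\rangle$. Let $S_n$ be a set of $m$ indices containing those used for $F_n$.

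For either sign, define the constant map
$$
F_1\equiv x^1=\pm\varepsilon\,\mathbf 1_{S_1^c}/\sqrt{N-m}.
$$
With $b_n=\theta^{n-1}\langle x^1\rangle$, define
$$
F_n(v)=b_n\mathbf 1+\theta\,(\langle v\rangle-b_{n-1})\,\mathbf 1_{S_n},\qquad n\ge2 .
$$
These maps are nonexpansive, and both signs are consistent with all answers. The method therefore returns the same output in both cases. The two solutions are $x^n=b_n\mathbf 1$ for $n\ge2$. They are negatives of each other and have norm $\varepsilon\sqrt{1-m/N}\,\theta^{n-1}$. The output is at least this far from one of them. □

## 8. Conclusions

This work has determined, up to logarithmic factors, how many samples a hyper-reduced ROM needs in order to be as stable as a general nonlinear full-order model. About $p$ new random nodes per time step suffice, and the resulting error is controlled by the projection error of the state. In the worst case, a small fixed sample mesh or a deterministic selection rule amplifies that error exponentially. For the Euler equations, the construction gives admissibility, entropy stability in expectation and an *a priori* error bound at a cost per step that is independent of the mesh.

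The results have limits. The accuracy bounds rest on the stability of the FOM solution, and so do not give useful estimates for shocks or for chaotic flows over long times. Fully implicit nonlinear schemes, such as the one used in the experiments of [4], are not covered. The ROM must store the basis at all nodes that it may draw, and the limiter is not conservative when active. The examples in Section 7 are nonlocal, so sharper bounds for fixed meshes may hold for particular discretizations. We have not performed numerical experiments. Finally, the analysis takes the trial space as given; for transport-dominated problems, finding one of low dimension is a separate task [17].

## Appendix

Algorithm 1 summarizes one time step of the method analyzed in Sections 5.1 and 6.

**Algorithm 1: One step of the resampled ROM**

*Input:* coordinates $a^{n-1}$, bases $\Phi_{n-1}$ and $\Phi_n$, probabilities $\pi_i=\|\Phi_{n,i}\|_F^2/p$, and a sample count $m$ satisfying (5.2).

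*Output:* coordinates $a^n$.

1. Set $a=0$.
2. Repeat $m$ times:
   1. Draw a node $i$ with probability $\pi_i$.
   2. Evaluate $y^{n-1}$ on the stencil of $i$ from (3.1). If $n=1$, read these values from $y^0$.
   3. Compute $z_i=[F_n(y^{n-1})]_i$.
   4. Update $a\leftarrow a-\dfrac1{2p\pi_i}\Phi_{n,i}^T\big(U_i(\Phi_{n,i}a)-z_i\big)$.
3. Return $a^n=a$.
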